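\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dhat}{\widehat{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\RG}{\mathcal{G}(n,r)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Reconstruction of Random Geometric Graphs:\\ A short proof of distortion below $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ random points in a square of area $n$, and join two of them when their
distance is below $r=n^\alpha$, where $0<\alpha<1/2$. Dani, D\'iaz, Hayes and Moore
proved that the resulting graph reveals the positions of the points: with high
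probability, an $O(n^2)$-time algorithm recovers all of them, up to a symmetry of the
square, with error $O(n^{1/2-4\alpha/3}+\sqrt{\log n})$. We give a short,
self-contained proof of this theorem. We keep their idea of correcting graph distances
with counts of neighbors, but analyze it with a single walk toward a random landmark.
The point where the walk stops is the point where the count is needed, and the
efficiency of the walk follows from one union bound. The only probabilistic result we
quote is Chernoff's inequality.
\end{abstract}

\section{Introduction}

In many networks, from radio sensors to circles of acquaintances, the links record
which nodes are close to each other in some space that we cannot observe. One would
like to recover the locations from the links. For arbitrary inputs this is intractable,
since it is NP-hard even to recognize unit disk graphs~\cite{BK}. When the locations are
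random, however, they can be recovered quickly and accurately. The purpose of this paper
is to give an elementary account of why this is so.

\subsection{Random geometric graphs.}

Write $L=\sqrt n$ and $Q=[0,L]^2$. The random geometric graph $G\in\RG$ has as its
vertex set $V$ a sequence $v_1,\dots,v_n$ of independent uniform points of $Q$. Two
vertices $u,v$ are adjacent when $\|u-v\|<r$. The model goes back to
Gilbert~\cite{Gilbert}, and the standard reference is~\cite{Penrose}.

We write $d_G$ for graph distance and $B(v,r)$ for the open disk of radius $r$ around
$v$. The neighborhood $N(v)=V\cap B(v,r)$ includes $v$ itself. An event holds
\emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\subsection{The reconstruction problem.}

The input is the adjacency matrix of $G$ together with $r$, and the output is a map
$\phi:V\to Q$. The graph is unchanged by the eight symmetries of the square, so the
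quality of $\phi$ is measured by its \emph{distortion}
\[
d^*(\phi)=\min_{\sigma\in\sym(Q)}\ \max_{v\in V}\ \|\phi(v)-\sigma(v)\| .
\]

\subsection{Our contribution and previous work.}

D\'iaz, McDiarmid and Mitsche~\cite{DMM} obtained distortion about $r$ for
$n^{3/14}\ll r\ll\sqrt n$, by estimating $\|u-v\|$ as $r\,d_G(u,v)$. Dani, D\'iaz,
Hayes and Moore~\cite{DDHM} then showed that one can go far below $r$. For $r=n^\alpha$
with $0<\alpha<1/2$, their main theorem gives, in time $O(n^2)$ and w.h.p., distortion
$O(\eps)$, where
\begin{equation}\label{eq:eps}
\eps=L\,r^{-4/3}+\sqrt{\log n}\, .
\end{equation}
We prove the same bound with the same running time (Theorem~\ref{thm:main}). The
argument covers the whole range $\log^2 n\le r\le \sqrt n/\log^2 n$ at no extra cost.

The underlying plan is that of~\cite{DDHM}. Distances near a landmark are read off from
the number of vertices in a lune. They are extended to the whole square by a weighted
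shortest path computation, and three landmarks then determine all positions. Our
contribution is to carry out this plan with much less machinery, in four ways.

\begin{enumerate}
\item \emph{The walk chooses where to change estimates.} In~\cite{DDHM}, graph
distances are first bounded for all pairs. A series of lemmas then finds, inside a thin
lens, an intermediate vertex whose distance from the start is just below a multiple of
$r$. We walk toward the landmark and stop when we are near it. This one step replaces
the lens geometry and the lemmas for combining error functions. It also needs only one
short-range estimate, with no analysis of distances close to $2r$.

\item \emph{One union bound controls the walk.} We walk greedily in a strip of width
about $r^{1/3}$, as do D\'iaz, Mitsche, Perarnau and P\'erez-Gim\'enez~\cite{DMPP}, and
we break each step into trials of constant area, as in~\cite{DDHM}. Both papers pass to
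a Poisson process and treat stalling separately. We instead count the possible outcomes
of $O(\log n)$ consecutive trials. This rules out stalling and slow progress together,
directly in the uniform model.

\item \emph{Landmarks need no test for being interior.} W.h.p.\ the first $O(\log n)$
vertices are all far from the boundary. So the ``deep'' vertices of~\cite{DDHM}, and
the two lemmas that locate them, are not needed.

\item \emph{The corners come last.} The proof in~\cite{DDHM} imports from~\cite{DMM}
the fact that vertices of lowest degree are near the corners. We take the farthest pair
of reconstructed points. (Farthest pairs are used in~\cite{DMM} for a different input
model, in which distance orderings are given.)
\end{enumerate}

\subsection{Other related work.}

Estimating distances from shared neighbors is an established technique in sensor
networks~\cite{BPF,HYAM}. Error bounds for methods based on hop counts appear
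in~\cite{KO,ACPV}. Huang, Jiradilok and Mossel~\cite{HJM24,HJM26} recover distances on
manifolds when the edge probability is a locally bi-Lipschitz function of distance, an
assumption that excludes the sharp cutoff considered here.

\subsection{Organization of the paper.}

Section~\ref{sec:prelim} records two tail bounds and introduces the landmarks.
Section~\ref{sec:dist} estimates the distance from a landmark to every vertex.
Section~\ref{sec:alg} turns these estimates into positions, and
Section~\ref{sec:concl} lists some questions.

\section{Preliminaries}\label{sec:prelim}

From now on $n$ is large, $\log^2 n\le r\le L/\log^2 n$, and $\eps$ is given
by~\eqref{eq:eps}. In particular $\eps=o(L)$. Logarithms are natural, and all implied
constants are absolute.

\subsection{Counting vertices in a region}

Chernoff's inequality~\cite[Theorem~2.1]{JLR} says that a binomial variable $X$ with
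mean $\mu$ satisfies $\mathbb P(|X-\mu|\ge t)\le 2\exp(-t^2/(2\mu+t))$ for $t>0$. Put
$\lambda=6r\sqrt{\log n}$.

\begin{lemma}\label{lem:count}
Condition on the positions of at most two vertices, and let $R\subseteq Q$ be a region
of area $A$ determined by those positions.
\begin{enumerate}
\item[(a)] The probability that $R$ contains no vertex is at most $\e^{2-A}$.
\item[(b)] If $A\le\pi r^2$, then $\bigl||V\cap R|-A\bigr|\le\lambda$ with probability
at least $1-n^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of unconditioned vertices in $R$ is binomial, with mean $\mu\in[A-2,A]$. It
is zero with probability at most $\e^{-\mu}$, which gives (a). For (b), apply
Chernoff's inequality with $t=5r\sqrt{\log n}$, noting that $2\mu+t\le 7r^2$ and
$t+4\le\lambda$.
\end{proof}

\subsection{Landmarks}

\begin{definition}
The \emph{landmarks} are the first $3\lceil\log n\rceil$ vertices, grouped into
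consecutive triples. A vertex $a$ is \emph{inner} if $B(a,\rho)\subseteq Q$, where
$\rho=r+3Lr^{-2/3}$.
\end{definition}

The algorithm never has to decide whether a vertex is inner.

\begin{lemma}\label{lem:typical}
W.h.p.\ all of the following hold.
\begin{enumerate}
\item[(a)] Every landmark is inner.
\item[(b)] Some triple of landmarks has all three side lengths in $[0.35L,0.45L]$.
\item[(c)] Each of the four squares of side $\sqrt{\log n}$ in the corners of $Q$
contains a vertex.
\item[(d)] Every degree is at most $4r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A given landmark fails to be inner with probability at most
$4\rho/L=O(\log^{-4/3}n)$, so (a) follows from a union bound. The triples satisfy (b)
independently, each with a positive probability that does not depend on $n$. Parts (c)
and (d) follow from the two parts of Lemma~\ref{lem:count} and union bounds.
\end{proof}

\section{Distance Estimation}\label{sec:dist}

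\subsection{Short range: Counting in a lune}

Let $F(t)$ be the area of the lune $B(a,r)\setminus B(w,r)$ when $\|w-a\|=t$. Slicing
parallel to $w-a$ gives
\[
F(t)=\int_{-r}^{r}\min\bigl\{t,\ 2\sqrt{r^2-y^2}\bigr\}\,dy .
\]
So $F$ is nondecreasing, and $F'(t)=\sqrt{4r^2-t^2}$ for $0<t<2r$. In particular
$F'>r$ on $(0,1.7r]$. For vertices $a$ and $w$, define
\begin{equation}\label{eq:h}
h_a(w)=\min\bigl\{t\in\mathbb Z\cap[0,2r]\ :\ F(t)>|N(a)\setminus N(w)|+\lambda\bigr\},
\end{equation}
where the minimum of the empty set is $+\infty$. The added $\lambda$ makes this an
overestimate of the distance for every $w$, however far away.

\begin{lemma}\label{lem:short}
W.h.p., for every inner vertex $a$ and every vertex $w$, we have $h_a(w)\ge\|w-a\|$. If
$\|w-a\|\le1.5r$, then also $h_a(w)\le\|w-a\|+13\sqrt{\log n}$.
\end{lemma}

\begin{proof}
Let $d=\|w-a\|$. Since $a$ is inner, the lune $B(a,r)\setminus B(w,r)$ lies in $Q$. By
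Lemma~\ref{lem:count}(b) and a union bound, w.h.p.\ all such pairs satisfy
\[
F(d)\ \le\ |N(a)\setminus N(w)|+\lambda\ \le\ F(d)+2\lambda .
\]
Hence any $t$ admitted in~\eqref{eq:h} has $F(t)>F(d)$, and so $t>d$. If $d\le1.5r$,
then $t=\lceil d+12\sqrt{\log n}\,\rceil$ is at most $1.7r$. It is admitted, because
$F(t)>F(d)+r(t-d)\ge F(d)+2\lambda$.
\end{proof}

\subsection{Long range: Scanning a strip}

The next lemma says that, from any vertex, we can come close to a landmark by a path
whose edges point almost straight at it and have length almost $r$.

\begin{lemma}\label{lem:long}
W.h.p., for every inner vertex $a$ and every vertex $v$, there is a vertex $w$ with
$\|w-a\|\le1.5r$ and
\[
r\,d_G(v,w)+\|w-a\|\le\|v-a\|+O(\eps).
\]
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=3.3mm,y=5mm]
\foreach \j in {9,10,18} {\fill[gray!40] (\j,-1) rectangle (\j+1,1);}
\foreach \j in {0,...,38} {\draw[gray] (\j,-1) -- (\j,1);}
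\draw[gray] (0,-1) -- (38,-1);
\draw[gray] (0,1) -- (38,1);
\draw[thick] (0,0) -- (8.5,0.5) -- (17.5,-0.5) -- (27.5,0.4);
\draw[dashed] (27.5,0.4) -- (38,0);
\foreach \p/\q in {0/0,8.5/0.5,17.5/-0.5,27.5/0.4,38/0} {\fill (\p,\q) circle (2pt);}
\node[left] at (0,0) {$v$};
\node[right] at (38,0) {$a$};
\node[above] at (27.5,1) {$w$};
\end{tikzpicture}
\caption{The scan in Lemma~\ref{lem:long}, drawn with $M=10$. It jumps $M$ cells ahead
and backs up over empty cells (shaded). After $k=3$ jumps and $z=3$ empty cells it is in
cell $kM-z$. The dashed distance is left to Lemma~\ref{lem:short}.}
\label{fig:scan}
\end{figure}

\begin{proof}
Condition on $a$ and $v$, with $a$ inner, and choose orthonormal coordinates in which
$v=(0,0)$ and $a=(d,0)$ with $d\ge0$. If $d\le1.4r$, take $w=v$. Otherwise set
\[
\delta=r^{-1/3},\qquad M=\lfloor r^{4/3}\rfloor-4,\qquad T=\lceil20\log n\rceil ,
\]
and note that $T=o(M)$. Consider the \emph{cells}
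$C_j=[j\delta,(j+1)\delta)\times[-r^{1/3},r^{1/3}]$, each of area $2$. Vertices in
cells whose indices differ by at most $M$ are adjacent, since their squared distance is
at most $(r-3\delta)^2+4r^{2/3}<r^2$.

Call a cell \emph{usable} if all its first coordinates lie in $[r/2,d]$. Usable cells
lie in $Q$. Indeed, $Q$ is convex and contains $v$ and $B(a,\rho)$. So for
$r/2\le x\le d$ it contains the disk around $(x,0)$ of radius $\rho x/d$, and this
radius is at least $\rho r/(2\sqrt2L)>r^{1/3}$.

A \emph{scan} is a sequence of cells obeying the following rule: if $C_j$ contains a
vertex then the next cell is $C_{j+M}$, and if $C_j$ is empty then the next cell is
$C_{j-1}$ (Figure~\ref{fig:scan}). We claim that, with probability $1-O(n^{-5})$,
\begin{equation}\label{eq:claim}
\text{every scan consisting of $T$ usable cells has at most $T/2$ empty cells.}
\end{equation}
Such a scan is determined by its first cell (at most $d/\delta\le n$ choices) and by the
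list of which of its $T$ terms are empty (at most $2^T$ choices). Its cells are
distinct, since undoing a forward move takes $M>T$ backward moves. So a choice that
violates~\eqref{eq:claim} requires a fixed subset of $Q$ of area more than $T$ to be
empty. By Lemma~\ref{lem:count}(a), the total probability is at most
$n\,2^T\e^{2-T}=O(n^{-5})$. This proves the claim, and w.h.p.\ it holds for all pairs
$a,v$ at once. The rest of the proof is deterministic.

Run the scan from $C_0$, choosing $v$ in $C_0$ and one vertex in each later nonempty
cell that it meets. Stop at the first chosen vertex $w=(x,y)$ with $x\ge d-1.4r$. If an
earlier chosen vertex lies in $C_j$, then the cells $C_{j+M},\dots,C_{j+M-T+1}$ have
first coordinates in $[r/2,d-0.4r]$. They are therefore usable, and
by~\eqref{eq:claim} they are not all empty. It follows that the chosen vertices form a
path moving to the right, that every cell scanned after $C_0$ is usable, and that the
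scan stops with $0.4r\le d-x\le1.4r$. Consequently
\begin{equation}\label{eq:last}
\|w-a\|\le d-x+\frac{y^2}{2(d-x)}\le d-x+2\delta\le1.5r .
\end{equation}

Suppose that after $C_0$ the scan met $k$ nonempty cells and $z$ empty ones, so that
$d_G(v,w)\le k$ and $w\in C_{kM-z}$. Cut this sequence into blocks of $T$ cells and a
shorter remainder. Applying~\eqref{eq:claim} to each block gives $z\le k+T$, and hence
\[
x\ge(kM-z)\delta\ge k(r-6\delta)-T\delta .
\]
Since $x\le\sqrt2L$, this shows that $k=O(L/r)$. Combining it with~\eqref{eq:last},
\[
kr+\|w-a\|\le d+(6k+T+2)\delta=d+O\bigl(Lr^{-4/3}+r^{-1/3}\log n\bigr)=d+O(\eps).
\qedhere
\]
\end{proof}

\subsection{Combining the two ranges}

Following the hybrid construction of~\cite{DDHM}, define
\begin{equation}\label{eq:dhat}
\dhat_a(v)=\min_{w\in V}\bigl(r\,d_G(v,w)+h_a(w)\bigr).
\end{equation}

\begin{theorem}\label{thm:dist}
W.h.p., every inner vertex $a$ and every vertex $v$ satisfy
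\[
\|v-a\|\le\dhat_a(v)\le\|v-a\|+O(\eps).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:short}, each term in~\eqref{eq:dhat} is at least
$\|v-w\|+\|w-a\|\ge\|v-a\|$. For the upper bound, take the vertex $w$ from
Lemma~\ref{lem:long} and apply Lemma~\ref{lem:short} to it.
\end{proof}

\section{The Reconstruction Algorithm}\label{sec:alg}

Two deterministic steps remain. The first is ordinary trilateration, which recovers the
points up to an isometry of the plane. The second moves them into the square. We
identify the plane with $\mathbb C$ when convenient.

\begin{lemma}\label{lem:tri}
Let $a,b,c$ be vertices with pairwise distances in $[0.3L,0.5L]$. Suppose that the
distances from $a,b,c$ to all vertices are known to within $O(\eps)$. Then in time
$O(n)$ we can compute $\psi:V\to\mathbb C$ such that, for some isometry $\tau$ of the
plane, $\psi(v)=\tau(v)+O(\eps)$ for all $v$.
\end{lemma}

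\begin{proof}
Choose $\tau$ with $\tau(a)=(0,0)$, $\tau(b)=(p,0)$ and $\tau(c)=(q,s)$, where
$p,s\ge0$. Each side of the triangle is shorter than the sum of the other two by at
least $0.1L$. By Heron's formula its area is $\Omega(L^2)$, so $p,s=\Omega(L)$. Writing
$\tau(v)=(x,y)$, we have
\begin{gather*}
p=\|a-b\|,\qquad q=\frac{\|a-c\|^2+p^2-\|b-c\|^2}{2p},\qquad s=\sqrt{\|a-c\|^2-q^2},\\
x=\frac{\|v-a\|^2+p^2-\|v-b\|^2}{2p},\qquad
y=\frac{\|v-a\|^2+\|a-c\|^2-\|v-c\|^2-2qx}{2s}.
\end{gather*}
Obtain $\psi(v)$ by evaluating these formulas in order with the estimated distances.
All lengths are $O(L)$, so each numerator and the radicand are in error by $O(L\eps)$.
Since $p,s=\Omega(L)$ and $\eps=o(L)$, each of $p,q,s,x,y$ in turn is in error by
$O(\eps)$.
\end{proof}

\begin{lemma}\label{lem:align}
Let $\psi$ be as in Lemma~\ref{lem:tri}, and assume the event in
Lemma~\ref{lem:typical}(c). Let $u,u'$ be vertices maximizing $|\psi(u')-\psi(u)|$, and
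put
\begin{equation}\label{eq:phi}
\phi_0(v)=(1+\ii)L\,\frac{\psi(v)-\psi(u)}{\psi(u')-\psi(u)} .
\end{equation}
Then there is $\sigma\in\sym(Q)$ such that $\phi_0(v)=\sigma(v)+O(\eps)$ for all $v$.
\end{lemma}

\begin{proof}
Some pair of vertices is at distance $\sqrt2L-O(\eps)$, and $\psi$ preserves distances
to within $O(\eps)$. Hence $\|u-u'\|^2\ge2L^2-O(L\eps)$. Both coordinates of $u-u'$ are
at most $L$ in absolute value, so both are at least $L-O(\eps)$ in absolute value. Thus
$u$ and $u'$ are within $O(\eps)$ of opposite corners of $Q$.

Two symmetries of $Q$ send these corners to $0$ and $(1+\ii)L$ respectively, and they
differ by a reflection. Let $\sigma$ be the one with the same orientation as $\tau$.
Then $\tau(v)=\omega\,\sigma(v)+\zeta$ for constants $\omega,\zeta\in\mathbb C$ with
$|\omega|=1$. In~\eqref{eq:phi}, the numerator is therefore $\omega\,\sigma(v)+O(\eps)$
and the denominator is $\omega(1+\ii)L+O(\eps)$. The lemma follows, as
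$|\sigma(v)|=O(L)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\log^2n\le r\le\sqrt n/\log^2n$. There is an $O(n^2)$-time algorithm that, given
$r$ and the adjacency matrix of $G\in\RG$, w.h.p.\ outputs $\phi:V\to Q$ with
$d^*(\phi)=O(\sqrt n\,r^{-4/3}+\sqrt{\log n})$. In particular, there is an absolute
constant $C$ such that, if $r=n^\alpha$ for a fixed $0<\alpha<1/2$, then w.h.p.
\[
d^*(\phi)\le C\begin{cases}
n^{\frac12-\frac43\alpha}&\text{if }\alpha<3/8,\\
\sqrt{\log n}&\text{if }3/8\le\alpha<1/2.
\end{cases}
\]
\end{theorem}

\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item Compute $\dhat_a(v)$ for every landmark $a$ and every vertex $v$.
\item Find a triple $a,b,c$ of landmarks for which $\dhat_a(b)$, $\dhat_a(c)$ and
$\dhat_b(c)$ all lie in $[0.35L,0.5L]$. Compute $\psi$ from it as in
Lemma~\ref{lem:tri}.
\item Compute $\phi_0$ by~\eqref{eq:phi}, and let $\phi(v)$ be the point of $Q$ nearest
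to $\phi_0(v)$.
\end{enumerate}
If some degree exceeds $4r^2$, or a step cannot be carried out, it returns an arbitrary
map.

Assume the conclusions of Lemma~\ref{lem:typical} and Theorem~\ref{thm:dist}. All
landmarks are inner, so every value computed in Step~1 overestimates the true distance
by at most $O(\eps)=o(L)$. The triple from Lemma~\ref{lem:typical}(b) therefore passes
the test in Step~2, and any triple that passes has its true side lengths in
$[0.3L,0.5L]$. Lemmas~\ref{lem:tri} and~\ref{lem:align} now apply. Projecting onto $Q$
does not increase the distance to $\sigma(v)\in Q$, so $d^*(\phi)=O(\eps)$.

For the running time, first build adjacency lists in time $O(n^2)$; their total size is
$O(nr^2)$. Also tabulate $F(t)=2r^2\arcsin\frac t{2r}+\frac t2\sqrt{4r^2-t^2}$ at the
integers in $[0,2r]$. For a landmark $a$, one pass through the lists gives all the
counts $|N(a)\setminus N(w)|$, and binary searches in the table give $h_a$. Now give
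each edge of $G$ length $r$, and join a new source to each $w$ by an edge of length
$h_a(w)$. Then $\dhat_a$ is the distance from the source, which Dijkstra's algorithm
finds in time $O(nr^2\log n)$. Over all landmarks, Step~1 costs
$O(nr^2\log^2n)=o(n^2)$. Step~2 costs $O(n)$, and Step~3 costs $O(n^2)$ by trying all
pairs.

Here arithmetic on $O(\log n)$-bit numbers has unit cost. That precision suffices: the
choice of $\lambda$ leaves room for an error of $1$ in the table, and rounding errors of
$O(1)$ in lengths are absorbed by $O(\eps)$.
\end{proof}

\begin{remark}
Using the first vertices as landmarks relies on the labels being independent of the
positions, as they are in $\RG$. If the rows of the matrix may have been reordered
adversarially, apply a random permutation first.
\end{remark}

\section{Conclusions and further work}\label{sec:concl}

The proof shows where the two terms of the distortion come from. A walk across the
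square takes $O(L/r)$ steps and loses $O(r^{-1/3})$ per step on average, which gives
$Lr^{-4/3}$. The count in a lune is accurate to $O(r\sqrt{\log n})$, while the area of
the lune grows at rate $\Theta(r)$; this, together with the gaps at the corners, gives
$\sqrt{\log n}$.

We have treated only the square. The paper~\cite{DDHM} also discusses hypercubes,
spheres, and graphs with randomly deleted edges, and we have not reproved those
extensions. Nor does our argument say whether the exponent $4/3$ is optimal. Since we
use only one path from each vertex to each landmark, it is natural to ask whether
averaging over many paths gives polylogarithmic distortion for every $\alpha>0$.

\end{document}
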